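\documentclass[11pt]{amsart}
\usepackage{amsmath,amscd,amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathscr{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tE}{\widetilde{E}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\title[Cosection localization in K-theory]{A short proof of cosection localization for virtual structure sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

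\begin{abstract}
We characterize Kiem and Li's cosection localized virtual structure sheaf as the unique solution of one equation in a Grothendieck group. This gives a short proof of its existence, its independence of the resolution and its deformation invariance.
\end{abstract}
\maketitle

\section{Introduction}

Many invariants in enumerative geometry are integrals over the virtual fundamental class of Li--Tian \cite{LT} and Behrend--Fantechi \cite{BF}. A perfect obstruction theory on a Deligne--Mumford stack $X$ places the intrinsic normal cone $\fC_X$ inside a vector bundle stack $\pi:\cE_X\to X$, and the virtual class is obtained by cutting the cone with the zero section. The same operation on the structure sheaf of the cone yields the virtual structure sheaf $[\sO_X^\vir]$ in the Grothendieck group $K_0(X)$ of coherent sheaves \cite{BF,Lee}.

Kiem and Li discovered that a cosection of the obstruction sheaf confines the virtual class to the zero locus of the cosection \cite{KLc}. Later they proved the K-theoretic version below \cite[Theorem 1.1]{KLk}. The aim of this paper is to give a simpler proof of it.

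\begin{theo}[Theorem \ref{main}, Propositions \ref{indep} and \ref{def}]\label{intro}
Let $\phi:E\to\bbL_X$ be a perfect obstruction theory on a Deligne--Mumford stack $X$, and suppose that $E$ has a global resolution $[E^{-1}\to E^0]$ by vector bundles. Let $\sigma:h^1(E^\vee)\to\sO_X$ be a cosection with zero locus $\imath:X(\sigma)\hookrightarrow X$. Then there is a class
$$[\sO^\vir_{X,\loc}]\in K_0(X(\sigma))\quad\text{with}\quad \imath_*[\sO^\vir_{X,\loc}]=[\sO_X^\vir].$$
It does not depend on the resolution, and it is deformation invariant.
\end{theo}

The ordinary Gysin map is the inverse of $\pi^*$, and its formal properties are inherited from those of $\pi^*$. We show that the localized map can be treated in the same way. Regard $\sigma$ as a function $w:\cE_X\to\bbA^1$, and put $w^![F]=[F/wF]-[\ker(w:F\to F)]$. Then
$$\pi^*:K_0(X(\sigma))\longrightarrow K_0(w^{-1}(0))\big/\,w^!\pi^*K_0(X)$$
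is an isomorphism (Theorem \ref{thom}). We may therefore define the localized class by the equation
\begin{equation}\label{eq}
[\sO_{\fC_X}]=\pi^*[\sO^\vir_{X,\loc}]+w^!\pi^*\beta\ \text{ in }K_0(w^{-1}(0)),\quad\text{for some }\beta\in K_0(X).
\end{equation}
The last term dies in $K_0(\cE_X)$, which gives the pushforward formula. No resolution occurs in \eqref{eq}, which gives the independence. Pullbacks preserve the shape of \eqref{eq}, which reduces deformation invariance to an identity between normal cones in which no cosection appears (Lemma \ref{cones}).

In \cite{KLk}, the localized Gysin map is built by blowing up $X(\sigma)$ and adding a correction term. One must then check that it is well defined, additive and compatible with Gysin pullbacks. This approach was extended to other settings in \cite{KP,KS}. The closest work to ours is that of Oh and Sreedhar \cite{OS}. Building on Polishchuk--Vaintrob \cite{PV} and Chiodo \cite{Chi}, they describe the same map by a $2$-periodic Koszul complex and develop its functorial properties in categories of factorizations. We borrow their complex for one injectivity statement, and need none of these functorial properties. Theorem \ref{thom} may be viewed as an elementary $K_0$ analogue of the dimensional reduction theorems of Isik, Shipman and Hirano \cite{Isik,Shi,Hir}, which we do not use.

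Deformation invariance in \cite{KLk} rests on the work of Kim--Kresch--Pantev \cite{KKP}, and on extending the cosection over their double deformation space as in \cite[\S5]{KLc}. We keep the idea of a double deformation, in the explicit form used by Rost \cite[\S10]{Rost}, and the torsor $\cP$ in Lemma \ref{cones} is modeled on the mapping cone of \cite{KKP}. However, the whole deformation is arranged to take place over the cone of $X$, where $w$ is already known to vanish. Thus we need not compute the normal sheaf of a deformation space, construct a family of obstruction theories, or extend the cosection.

\medskip

The paper is organized as follows. Section 2 lists the standard facts that we use, none of which concerns cosections. Section 3 proves that $w$ vanishes on the support of the cone. Section 4 establishes the isomorphism above and checks that its inverse is the map of \cite{KLk}. Section 5 proves Theorem \ref{intro}.

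\medskip

We work over $\CC$. Stacks are algebraic, quasi-separated and of finite type, except that the stacks $S$ and $M$ in \S5 need only be locally of finite type. K-groups have integer coefficients.

\section{Preliminaries}

\subsection{Algebraic K-theory}
We use three standard facts about the Grothendieck group $K_0(T)$ of coherent sheaves on a stack $T$.

\smallskip
\noindent (K1) \emph{D\'evissage and localization} (\cite[Theorem 3.9]{Khan}, \cite[\S1.3]{Qu}). If $A\subset T$ is closed, then $K_0(A)$ is the Grothendieck group of coherent sheaves on $T$ with set-theoretic support in $A$, and
$$K_0(A)\longrightarrow K_0(T)\longrightarrow K_0(T-A)\longrightarrow0$$
is exact. We usually omit pushforwards by closed embeddings from the notation.

\smallskip
\noindent (K2) \emph{Homotopy invariance} (\cite[Theorem 3.17]{Khan}). If $p:P\to T$ is a torsor under a vector bundle, then $p^*:K_0(T)\to K_0(P)$ is an isomorphism. If $P$ is a vector bundle, the inverse is $0_P^![F]=[\sO_T\otimes^L_{\sO_P}F]$, which is computed by the Koszul complex.

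\smallskip
\noindent (K3) \emph{Gysin maps} (\cite[\S2]{Lee}, \cite[\S\S1.3, 2]{Qu}). Let $v:Z\to W$ be a regular embedding of schemes. For $T\to W$, put $T_Z=T\times_WZ$. The maps
$$v^!:K_0(T)\longrightarrow K_0(T_Z),\qquad v^![F]=\sum_i(-1)^i[\Tor_i^W(\sO_Z,F)],$$
commute with flat pullbacks, with projective pushforwards and with one another. If $\Gamma=C_{T_Z/T}$ is the normal cone, canonically embedded in $N=N_{Z/W}|_{T_Z}$, then
\begin{equation}\label{gysin}
v^![\sO_T]=0_N^![\sO_\Gamma].
\end{equation}

\smallskip
For a function $f:T\to\bbA^1$, the Gysin map of $\{0\}\subset\bbA^1$ is denoted by
$$f^!:K_0(T)\longrightarrow K_0(f^{-1}(0)),\qquad f^![F]=[F/fF]-[\ker(f:F\to F)].$$
Its composition with the pushforward to $T$ is visibly zero. It also kills sheaves on $f^{-1}(0)$, so (K1) gives
\begin{equation}\label{sp}
f^!\alpha=0\quad\text{whenever}\quad\alpha|_{\{f\ne0\}}=0.
\end{equation}

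The following observation is due to Thomas \cite{Tho}.

\begin{lemm}\label{any}
Formula \eqref{gysin} holds for every closed embedding $\Gamma\hookrightarrow N$ of cones over $T_Z$.
\end{lemm}
\begin{proof}
Write $\sO_\Gamma=\bigoplus_{n\ge0}A_n$. The Koszul complex $\wedge^\bullet N^\vee\otimes\sO_\Gamma$ is graded, with $N^\vee$ of weight one. Its homology is coherent on $T_Z$ and hence has bounded weights. Therefore, for $m\gg0$,
$$0_N^![\sO_\Gamma]=\sum_{i+n\le m}(-1)^i[\wedge^iN^\vee\otimes A_n].$$
The right side does not involve the embedding.
\end{proof}

\subsection{Virtual structure sheaf}
Let $X$ be a Deligne--Mumford stack and let $\bbL_X$ be its cotangent complex truncated to degrees $\ge-1$. A perfect obstruction theory is a morphism $\phi:E\to\bbL_X$, with $E$ perfect of amplitude $[-1,0]$, which is bijective on $h^0$ and surjective on $h^{-1}$. By \cite{BF}, it induces a closed embedding of cone stacks
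$$\fC_X\subset\cE_X:=h^1/h^0(E^\vee).$$
If $X$ is closed in a smooth Deligne--Mumford stack $M$ with ideal $I$, then
$$\bbL_X=[I/I^2\xrightarrow{\,d\,}\Omega_M|_X]\quad\text{and}\quad\fC_X=[C_{X/M}/T_M|_X].$$
Here $C_{X/M}$ is the Cartier divisor $\{t=0\}$ in the deformation space $\Spec\sO_M[t,I/t]$.

Given a global resolution of $E$ with dual $[E_0\to E_1]$, we have $\cE_X=[E_1/E_0]$. If $C_1\subset E_1$ is the preimage of $\fC_X$, the virtual structure sheaf is
$$[\sO_X^\vir]=0^!_{E_1}[\sO_{C_1}]\in K_0(X).$$

\subsection{Cosections}
A cosection is a homomorphism $\sigma:Ob_X=h^1(E^\vee)\to\sO_X$. Its image is the ideal of $X(\sigma)$. It defines a fiberwise linear function $w:\cE_X\to\bbA^1$, and we set $\cE_X(\sigma)=w^{-1}(0)$. Pullbacks of $w$ are again denoted by $w$, and their zero loci are denoted in the same way. Projections of vector bundle stacks to their bases are all denoted by $\pi$.

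\section{A vanishing result on the normal cone}

The next statement is the cone reduction of Kiem and Li \cite[Proposition 4.3]{KLc}. We include a proof, by the classical method of comparing orders of vanishing along an arc.

\begin{prop}\label{red}
The support of $\fC_X$ lies in $\cE_X(\sigma)$. Hence $\sO_{\fC_X}$ defines a class in $K_0(\cE_X(\sigma))$.
\end{prop}
\begin{proof}
The claim is \'etale local. So assume that $X$ is closed in a smooth affine variety $M$ with ideal $I$, and that $\phi$ is a chain map
$$[E^{-1}\to E^0]\longrightarrow[I/I^2\to\Omega_M|_X].$$
The cosection is a section of $\ker(E^{-1}\to E^0)$. Its image in $I/I^2$ is thus represented by some $f\in I$ with $df\in I\,\Omega_M$. The pullback of $w$ by the surjection $C_{X/M}\to\fC_X$ is the restriction of the function $f/t$ on $\Spec\sO_M[t,I/t]$.

Let $c$ be a closed point of $C_{X/M}$. Since $\{t=0\}$ is nowhere dense, there is an arc $\Spec\CC[[z]]\to\Spec\sO_M[t,I/t]$ centered at $c$ along which $t$ has finite order $e\ge1$. Every element of $I$ is divisible by $t$, so it has order at least $e$ along the arc. As $f\in I$ and $df\in I\,\Omega_M$, both $f$ and $df/dz$ have order at least $e$. In characteristic zero this forces $f$ to have order at least $e+1$. Hence $f/t$ vanishes at $c$.
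\end{proof}

\section{Cosection localized Gysin map}

In this section, $\cE=[E_1/E_0]$ is any vector bundle stack on $X$ with a global presentation, and $\sigma:\coker(E_0\to E_1)\to\sO_X$ is a homomorphism with associated function $w$. Since $\cE|_{X(\sigma)}\subset\cE(\sigma)$, there are two maps
$$\pi^*:K_0(X(\sigma))\to K_0(\cE(\sigma)),\qquad w^!\pi^*:K_0(X)\to K_0(\cE(\sigma)).$$

\begin{theo}\label{thom}
Every $\alpha\in K_0(\cE(\sigma))$ can be written as
\begin{equation}\label{dec}
\alpha=\pi^*\gamma+w^!\pi^*\beta,\qquad\gamma\in K_0(X(\sigma)),\quad\beta\in K_0(X),
\end{equation}
and $\gamma$ is determined by $\alpha$. We denote it by $0^!_{\cE,\sigma}(\alpha)$.
\end{theo}
\begin{proof}
Pulling back by the $E_0$-torsor $E_1\to\cE$, we may assume $\cE=E_1$, by (K2) and (K3). Over $U=X-X(\sigma)$, the function $w$ is locally a fiber coordinate. Hence $E_1(\sigma)|_U$ is a vector bundle over $U$, and the restriction of $w^!\pi^*\beta$ to it is the flat pullback of $\beta|_U$.

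\emph{Existence.} By (K2) and (K1), we can choose $\beta$ so that $\alpha-w^!\pi^*\beta$ vanishes over $U$. By the same two facts, this difference comes from $K_0(E_1|_{X(\sigma)})=\pi^*K_0(X(\sigma))$.

\emph{Uniqueness.} Suppose that $\pi^*\gamma+w^!\pi^*\beta=0$. Restricting over $U$ gives $\beta|_U=0$ by (K2). Since $\{w\ne0\}$ lies over $U$, \eqref{sp} gives $w^!\pi^*\beta=0$. So it suffices to find a left inverse $\theta$ of $\pi^*:K_0(X(\sigma))\to K_0(E_1(\sigma))$.

We use the Koszul complex of \cite{PV,Chi,OS}. Let $\tau$ be the tautological section of $\pi^*E_1$, and let $\iota$ denote contraction. For a coherent sheaf $F$ on $E_1(\sigma)$, the odd operator
$$\delta=\iota_\tau+\sigma\wedge\quad\text{on}\quad\wedge^\bullet\pi^*E_1^\vee\otimes F$$
satisfies $\delta^2=w=0$. For local sections $\lambda$ of $E_1^\vee$ and $e$ of $E_1$, we have
$$\delta\circ(\lambda\wedge)+(\lambda\wedge)\circ\delta=\lambda(\tau),\qquad\delta\circ\iota_e+\iota_e\circ\delta=\sigma(e).$$
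So the functions $\lambda(\tau)$ and $\sigma(e)$ annihilate the homology of $\delta$. They generate the ideal of $X(\sigma)$, embedded in $E_1$ by the zero section. Thus we may set
$$\theta[F]=[H^{\mathrm{even}}(\delta)]-[H^{\mathrm{odd}}(\delta)]\in K_0(X(\sigma)).$$
A short exact sequence of sheaves gives an exact hexagon of homology sheaves, so $\theta$ is additive. If $F=\pi^*G$ for a coherent sheaf $G$ on $X(\sigma)$, then $\sigma\wedge$ acts by zero and the complex is the Koszul resolution of $G$. Hence $\theta\pi^*[G]=[G]$.
\end{proof}

The following comparison is not needed for Theorem \ref{intro}. It shows that our class is the one constructed by Kiem and Li.

\begin{rema}\label{compare}
Let $\rho:\tX\to X$ be the blowup along $X(\sigma)$, with exceptional divisor $D$. Let $\tE_1'$ be the kernel of the induced surjection $\rho^*E_1\to\sO(-D)$, and let $\tilde\rho:\rho^*E_1\to E_1$ be the projection. In \cite[\S4]{KLk}, the class of a sheaf $F$ on $E_1(\sigma)$ is written in the form
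$$[F]=\tilde\rho_*(\zeta|_{\tE_1'})+\pi^*\eta,\qquad\zeta\in K_0(\tX),\quad\eta\in K_0(X(\sigma)),$$
and is sent to $\rho_*(D^\vee\cdot\zeta)+\eta$. Here $D^\vee\cdot[G]=[\ker s]-[\coker s]\in K_0(D)$ for the canonical map $s:G\to G(D)$.

On $\rho^*E_1$, multiplication by $w$ factors as $\pi^*G\xrightarrow{s}\pi^*G(D)\to\pi^*G$, and the second map is injective with cokernel $G|_{\tE_1'}$. The kernel--cokernel sequence of this composition gives
$$\zeta|_{\tE_1'}=\pi^*(D^\vee\cdot\zeta)+w^!\pi^*\zeta.$$
Pushing forward, we get $[F]=\pi^*\bigl(\rho_*(D^\vee\cdot\zeta)+\eta\bigr)+w^!\pi^*\rho_*\zeta$. By uniqueness in Theorem \ref{thom}, the map of \cite{KLk} is $0^!_{E_1,\sigma}$.
\end{rema}

\section{Cosection localized virtual structure sheaf}

Let $X$, $\phi$ and $\sigma$ be as in Theorem \ref{intro}. Using Proposition \ref{red} and Theorem \ref{thom}, we define
$$[\sO^\vir_{X,\loc}]=0^!_{\cE_X,\sigma}[\sO_{\fC_X}]\in K_0(X(\sigma)).$$
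It is the unique class satisfying \eqref{eq}.

\begin{theo}\label{main}
We have $\imath_*[\sO^\vir_{X,\loc}]=[\sO^\vir_X]$ in $K_0(X)$.
\end{theo}
\begin{proof}
Pull \eqref{eq} back to $E_1(\sigma)$ and push it forward to $E_1$. The term $w^!\pi^*\beta$ becomes zero, so $[\sO_{C_1}]=\pi^*\imath_*[\sO^\vir_{X,\loc}]$. Now apply $0^!_{E_1}$.
\end{proof}

\begin{prop}\label{indep}
All global resolutions of $E$ give the same class $[\sO^\vir_{X,\loc}]$.
\end{prop}
\begin{proof}
Equation \eqref{eq} involves only $\fC_X\subset\cE_X$, $\pi$ and $w$, and these are defined without a resolution.
\end{proof}

We turn to deformation invariance, in the setting of \cite[Proposition 5.5]{KLk}. Let $X\to S$ be a morphism to a smooth Artin stack, which factors as a closed embedding $X\subset M$ followed by a smooth morphism $M\to S$. After shrinking $M$ around $X$, we may assume that it is Deligne--Mumford and of finite type. Let $v:Z\to W$ be a regular embedding of schemes, not necessarily smooth. Given a morphism $X\to W$, put
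$$Y=X\times_WZ,\qquad N=N_{Z/W}|_Y.$$
From now on, $E\to\bbL_{X/S}$ and $E'\to\bbL_{Y/S}$ denote \emph{relative} perfect obstruction theories. We assume that $E^\vee$ has a global resolution $[E_0\to E_1]$ and that there is a morphism of distinguished triangles
\begin{equation}\label{compat}
\begin{CD}
E|_Y@>>>E'@>>>N^\vee[1]@>{+1}>>\\
@VVV@VVV@VVV\\
\bbL_{X/S}|_Y@>>>\bbL_{Y/S}@>>>\bbL_{Y/X}@>{+1}>>.
\end{CD}
\end{equation}

The relative theory $E$ induces an absolute one $\bar E\to\bbL_X$, where $\bar E$ is the cone of $E[-1]\to\bbL_{X/S}[-1]\to\bbL_S|_X$. Likewise $E'$ induces $\bar E'\to\bbL_Y$. All these complexes have global resolutions. Indeed, the cone of $E'^\vee\to E^\vee|_Y\to E_0|_Y$ is an extension of $E_1|_Y$ by $N$, and so a vector bundle. The cone of $E_1[-1]\to E^\vee\to\bar E^\vee$ has amplitude $[0,1]$ and no $h^1$, so it too is a vector bundle, and the same argument applies to $\bar E'$.

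Let $\sigma:Ob_X=h^1(\bar E^\vee)\to\sO_X$ be a cosection. It induces a cosection $\sigma':Ob_Y\twoheadrightarrow Ob_X|_Y\to\sO_Y$, whose zero locus is $Y(\sigma')=X(\sigma)\times_WZ$.

\begin{prop}\label{def}
The localized classes of $(\bar E,\sigma)$ and $(\bar E',\sigma')$ satisfy
$$v^![\sO^\vir_{X,\loc}]=[\sO^\vir_{Y,\loc}]\in K_0(Y(\sigma')).$$
\end{prop}
\begin{proof}
Put $C=C_{X/M}$ and $C'=C_{Y/M}$. The relative theories give closed embeddings
\begin{align*}
\fC_{X/S}=[C/T_{M/S}]&\subset\cE_{X/S}=h^1/h^0(E^\vee),\\
\fC_{Y/S}=[C'/T_{M/S}]&\subset\cE_{Y/S}=h^1/h^0(E'^\vee).
\end{align*}

We first recall the usual passage from absolute to relative cones (cf.\ \cite{KKP}). The natural map $r:\cE_{X/S}\to\cE_X$ is smooth with irreducible fibers of dimension $\dim S$. The map $\fC_{X/S}\to\fC_X=[C/T_M]$ is smooth and surjective of the same relative dimension. So the closed embedding $\fC_{X/S}\subset r^{-1}(\fC_X)$ is an equality. Applying $r^*$ to \eqref{eq}, we obtain
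\begin{equation}\label{rel}
[\sO_{\fC_{X/S}}]=\pi^*[\sO^\vir_{X,\loc}]+w^!\pi^*\beta\quad\text{in }K_0(\cE_{X/S}(\sigma)).
\end{equation}
The corresponding equation holds for $Y$, and by Theorem \ref{thom} it determines $[\sO^\vir_{Y,\loc}]$.

The top row of \eqref{compat} gives an $N$-torsor
$$q:\cE_{Y/S}\longrightarrow\cE_{X/S}|_Y,$$
which locally is the projection $[(E_1\oplus N)/E_0]\to[E_1/E_0]$. By the left square of \eqref{compat}, $q$ restricts to the natural map $\fC_{Y/S}\to\fC_{X/S}|_Y$. The function defined by $\sigma'$ is $w\circ q$. Apply $q^*v^!$ to \eqref{rel}, using Lemma \ref{cones} below on the left side and (K3) on the right side. The result is
$$[\sO_{\fC_{Y/S}}]=\pi^*v^![\sO^\vir_{X,\loc}]+w^!\pi^*v^!\beta\quad\text{in }K_0(\cE_{Y/S}(\sigma')).$$
Hence $v^![\sO^\vir_{X,\loc}]=[\sO^\vir_{Y,\loc}]$.
\end{proof}

We finish with the identity used above. For smooth $Z$ and $W$, its analogue for cycles underlies the proof of \cite[Proposition 5.10]{BF}.

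\begin{lemm}\label{cones}
We have $[\sO_{\fC_{Y/S}}]=q^*v^![\sO_{\fC_{X/S}}]$ in $K_0\bigl(q^{-1}(\fC_{X/S}|_Y)\bigr)$.
\end{lemm}
\begin{proof}
Base change by the $T_{M/S}$-torsor $C\to\fC_{X/S}$ turns the maps $\fC_{Y/S}\subset q^{-1}(\fC_{X/S}|_Y)\to\fC_{X/S}|_Y$ into morphisms of cones over $Y$,
$$C'\subset P\xrightarrow{\ q\ }C|_Y.$$
Here $q$ is an $N$-torsor whose fiber over the vertex is $N$, and the composition is the natural map. By (K2) and (K3), it is enough to prove that $[\sO_{C'}]=q^*v^![\sO_C]$ in $K_0(P)$.

Consider the $N$-torsor over $C|_Y\times\bbA^1$ given by
$$\cP=\{(x,a,t)\in P\times_YC|_Y\times\bbA^1\ :\ q(x)=ta\}.$$
Its fiber at $t=1$ is $P$, and its fiber at $t=0$ is $N\times_YC|_Y$.

Let $I\subset J\subset\sO_M$ be the ideals of $X$ and $Y$, and put
$$B=\sO_M\Bigl[s,\,t,\,\frac Js,\,\frac I{st}\Bigr]\subset\sO_M[s^{\pm1},t^{\pm1}],\qquad T=\Spec B/sB.$$
The algebra $B/sB$ is generated by $t$ and by the images of
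$$\sO_{C'}=\sO_M[s,J/s]/(s)\quad\text{and}\quad\sO_C=\sO_M[u,I/u]/(u),\qquad u=st.$$
So $T$ is closed in $C'\times_YC|_Y\times\bbA^1$. The relations $f/s=t\cdot(f/u)$ for $f\in I$ say that $q(x)=ta$ on $T$. Thus $T$ is closed in $\cP$. By (K2), the class $[\sO_T]\in K_0(\cP)$ is the pullback of some $\xi\in K_0(C|_Y)$ under $(x,a,t)\mapsto a$. We restrict this equality to the two fibers.

\emph{The fiber $t=1$.} Since $I\subset J$, we have $B[t^{-1}]=\sO_M[s,J/s][t^{\pm1}]$. Hence $T$ is $C'\times(\bbA^1-0)$ over $t\ne0$, and applying $(t-1)^!$ gives
\begin{equation}\label{one}
[\sO_{C'}]=q^*\xi\quad\text{in }K_0(P).
\end{equation}

\emph{The fiber $t=0$.} We have $B[s^{-1}]=\sO_M[u,I/u][s^{\pm1}]$, so $(B/tB)[s^{-1}]=\sO_C[s^{\pm1}]$. The image of $B/tB$ in this algebra is $R=\sO_C[s,J\sO_C/s]$, and $\Gamma=\Spec R/sR$ is the normal cone of $C|_Y$ in $C$. The surjection $B/tB\to R$ is an isomorphism where $s\ne0$. As $s$ and $t$ are each nonzerodivisors in $B$, (K3) and \eqref{sp} give
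$$t^![\sO_T]=t^!s^![B]=s^!t^![B]=s^![B/tB]=s^![R]=[\sO_\Gamma].$$
Thus $[\sO_\Gamma]$ is the pullback of $\xi$ to $N\times_YC|_Y$. Because $C'\subset P$ is a morphism of cones, the linear coordinates of $N$ restrict on $\Gamma$ to classes of elements of $J/s$, which have degree one. So $\Gamma\subset N\times_YC|_Y$ is an embedding of cones over $C|_Y$, and Lemma \ref{any} gives
$$\xi=0^!_N[\sO_\Gamma]=v^![\sO_C].$$
Together with \eqref{one}, this proves the lemma.
\end{proof}

\end{document}
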